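\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Sturm bound at roots of unity]{A Sturm bound for $q$-hypergeometric sums at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use quantum modularity to prove an analogue of Sturm's bound: a linear combination of terminating $q$-hypergeometric multisums which vanishes at all roots of unity up to an effectively bounded order vanishes at every root of unity. Consequently, ``strange'' identities and quantum $q$-series identities can be proved or refuted by a finite computation. It also follows that one can decide whether two knots have the same Kashaev invariants, or two closed $3$-manifolds the same $SU(2)$ Witten-Reshetikhin-Turaev invariants, at all levels.
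\end{abstract}

\maketitle

\section{Introduction}

A quantum modular form, in the sense of Zagier \cite{z}, is a function on $\Q$ whose failure to be modular is far more regular than the function itself. The guiding example is the Kontsevich-Zagier series
\begin{equation*}
F(q)=\sum_{k\geq 0}(q;q)_k,\qquad (y;q)_k:=\prod_{j=0}^{k-1}(1-yq^{j}),
\end{equation*}
which terminates when $q$ is a root of unity. Zagier \cite{z1} deduced its modularity from the ``strange identity''
\begin{equation}\label{strange}
F(q)\ \text{``$=$''}\ -\frac12\sum_{k\geq 1}k\Bigl(\frac{12}{k}\Bigr)q^{\frac{k^2-1}{24}}.
\end{equation}
This asserts that, at each root of unity, the Taylor series of the left side is the radial asymptotic expansion of the right side. If $\zeta$ has order $N$, the constant terms give
\begin{equation}\label{finite}
48N\sum_{k=0}^{N-1}(\zeta;\zeta)_k=\sum_{k=1}^{12N}k^2\Bigl(\frac{12}{k}\Bigr)\zeta^{\frac{k^2-1}{24}}.
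\end{equation}

Many identities of this kind are now known. They include strange identities for torus knots \cite{Be}, \cite{hikami}, \cite{L2}, the quantum $q$-series identities of \cite{bopr}, \cite{cohen}, \cite{DL}, \cite{L1}, and formulas for Witten-Reshetikhin-Turaev (WRT) invariants \cite{LZ}, \cite{LOS}. Each was proved with a specially found recursion, transformation or Bailey pair. Goswami and Osburn \cite{GO} established quantum modularity for partial theta series with periodic coefficients, so that a strange identity passes this property on to a $q$-hypergeometric sum. In that argument the identity is the input and modularity is the output.

Classical modularity is most useful in the opposite direction. By Sturm's bound \cite{sturm}, an identity between modular forms is true once a computable number of coefficients agree. We show here that quantum modularity has the same power, for sums in any number of variables.

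Let $(y;q)_k^{*}$ denote the product of the \emph{non-zero} factors of $(y;q)_k$. Fix $n\geq 1$ and an even integer $L\geq 2$. A \emph{basic sum of rank $n$ and level $L$} is a function on roots of unity of the form
\begin{equation}\label{basic}
S(\zeta)=\sum_{\bk\in\mathcal{P}(N)}\mu(\bk,N)\,\zeta^{Q(\bk,N)}\prod_{j=1}^{n}\Bigl((\epsilon_j\zeta^{g_j};\zeta^{b_j})^{*}_{\ell_j(\bk,N)}\Bigr)^{\delta_j},
\end{equation}
where $N$ is the order of $\zeta$ and the following data are independent of $\zeta$.
\begin{enumerate}
\item[(a)] $\bk=(k_1,\dots,k_d)$ with $d\leq n$, and $\mu$ is a monomial of degree at most $n$.
\item[(b)] Each $\ell_j$ is an affine form with coefficients in $\Z\cap[-L,L]$. Also $\epsilon_j=\pm1$, $\delta_j\in\{0,\pm1\}$, and $g_j$, $b_j$ are integers with $1\leq g_j\leq b_j$ and $2b_j\mid L$.
\item[(c)] $\mathcal{P}(N)$ consists of those $\bk\in\Z^d$ for which every $\ell_j(\bk,N)\geq 0$ and $(\bk,N)$ lies in a prescribed residue class modulo $L$. We require $\mathcal{P}(N)\subseteq[-LN,LN]^d$.
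\item[(d)] $Q$ is a polynomial of degree at most $2$ with coefficients in $\frac1L\Z\cap[-L,L]$ which takes integer values on this residue class.
\end{enumerate}
Let $\V_n(L)$ be the complex span of these sums. The union of all the spaces $\V_n(L)$ is a ring which contains both sides of \eqref{finite}. We will see in Section 4 that it also contains sums with ordinary $q$-Pochhammer symbols and $q$-binomial coefficients, as well as the state sums for Kashaev and WRT invariants.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $c$ such that the following holds with
\begin{equation*}
B(n,L):=(nL)^{cn^2}.
\end{equation*}
If $f\in\V_n(L)$ vanishes at all roots of unity of order at most $B(n,L)$, then it vanishes at every root of unity. More precisely, if $N>B(n,L)$ and $f$ vanishes at all roots of unity with order in the open interval $(N/2,N)$, then it vanishes at all roots of unity of order at least $N$.
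\end{theorem}

\begin{remark}
(i) Like Sturm's bound, $B(n,L)$ does not depend on the coefficients of $f$. Thus finite linear algebra over cyclotomic fields produces all linear relations among any given basic sums. In particular, identities such as \eqref{finite} are decidable. When $f$ has rational coefficients, it is enough to test $\zeta=e^{2\pi i/N}$ for $N\leq B(n,L)$. We know of no earlier bound of this type, even for single sums.

(ii) For fixed rank the bound is polynomial in the level, and its exponent has to grow with the rank. Indeed, the number of integer solutions of $k_1\geq L$, $k_2\geq Lk_1,\dots,k_{n-1}\geq Lk_{n-2}$, $N\geq k_{n-1}$ belongs to $\V_n(L)$ and is first non-zero at $N=L^{n-1}$. We have not computed $c$, and the value given by the proof would be too large for practical use.

(iii) Terminating identities in which $q$ is an indeterminate are decidable by the work of Wilf and Zeilberger \cite{WZ}, with a priori bounds due to Yen \cite{yen}. Their recursions vary the length of a sum while keeping $q$ fixed. They do not decide identities like \eqref{finite}, where the length is tied to the order of $q$.

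(iv) The proof rests on a relation
\begin{equation}\label{shape}
f(e^{2\pi i x})=w(x)\cdot v(1/x),\qquad x\in\Q,
\end{equation}
in which the vector $w$ is piecewise analytic and the vector $v$ has period $L$. By \eqref{shape}, the values at $x=\frac aN,\frac a{N-La},\frac a{N-2La},\dots$ are linear forms in a single vector. We show that if those with smaller denominator vanish, then the value at $a/N$ is very small for a fixed proportion of the numerators $a$. A non-zero algebraic number of small height cannot have so many small conjugates.

(v) Relations like \eqref{shape} belong to the matrix-valued quantum modularity of Garoufalidis and Zagier \cite{GZ}; see also \cite{GRW}, \cite{GW}. The underlying reciprocity for $q$-Pochhammer symbols at roots of unity appears in work of Garoufalidis and Kashaev \cite{GK} and of Bettin and Drappeau \cite{BD}. We need \eqref{shape} for all multisums and with uniform estimates, so we prove it in full. For this we combine $\bar\partial$ with a Koszul complex, a device due to H\"ormander \cite{Ho}. No asymptotic formula, such as Zagier's modularity conjecture, is used or obtained.
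\end{remark}

Section 2 contains the estimates for basic sums, the relation \eqref{shape} and the analytic lemma which exploits it. These are combined in Section 3. Section 4 treats strange identities, quantum $q$-series identities and quantum invariants.

\section{Preliminaries}

We write $e(z)=e^{2\pi iz}$. Unless we say otherwise, implied constants are absolute and effective. Fractions $x=a/N$ are in lowest terms, and $\zeta=e(x)$. With $\|\cdot\|_{\Z}$ the distance to the nearest integer, put
\begin{equation*}
E(x):=1+\sum_{j=1}^{N-1}\frac{1}{j\,\|jx\|_{\Z}}\ \geq\ 1+\log N.
\end{equation*}
This quantity will control all sizes, and it is small on average.

\begin{lemma}\label{average}
We have $\sum_{a\in(\Z/N\Z)^{\times}}E(a/N)\ll N\log^2(2N)$.
\end{lemma}

\begin{proof}
Fix $1\leq j<N$ and let $t=\gcd(j,N)$. Modulo $1$, the numbers $ja/N$ are non-zero multiples of $t/N$, each occurring at most $t$ times. Hence $\sum_a\|ja/N\|_{\Z}^{-1}\ll N\log(2N)$. Now divide by $j$ and sum.
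\end{proof}

\begin{lemma}\label{size}
Let $x=a/N$, $\epsilon=\pm1$ and $b\geq1$. If $\Pi$ is the product of the non-zero terms among $k$ consecutive factors $1-\epsilon\zeta^{g+bj}$, then
\begin{equation}\label{prodbound}
\bigl|\log|\Pi|\bigr|\ll b\,(1+k/N)\,E(x).
\end{equation}
Moreover, there is an integer $A\leq(nL)^{O(1)}$ such that, for every basic sum $S$ of rank $n$ and level $L$, we have $|S(\zeta)|\leq e^{AE(x)}$ and $(2N)^AS(\zeta)$ is an algebraic integer. Finally, $\varsigma(S(\zeta))=S(\varsigma\zeta)$ for all $\varsigma\in\operatorname{Gal}(\overline{\Q}/\Q)$.
\end{lemma}

\begin{proof}
For \eqref{prodbound} we may assume $k\leq N$, so that at most $b$ factors vanish. Let $\varrho=e^{-b/N}$. If $|z|=1$, then $|1-\varrho z|^2=(1-\varrho)^2+\varrho|1-z|^2$, whence
\begin{equation*}
\varrho^{-1/2}|1-\varrho z|\geq\max(|1-z|,1/N).
\end{equation*}
Expanding $\log|1-\varrho z|$ and summing geometric progressions, we get
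\begin{align*}
\log|\Pi|&\leq b\log N+\frac b2+\sum_{l\geq1}\frac{\varrho^l}{l}\min\bigl(N,\|lbx\|_{\Z}^{-1}\bigr)\\
&\leq b\log N+\frac b2+b\sum_{j\geq1}\frac{e^{-j/N}}{j}\min\bigl(N,\|jx\|_{\Z}^{-1}\bigr)\ll bE(x),
\end{align*}
where the last sum is split into blocks of length $N$. Next put $N'=N/\gcd(b,N)$. The product of the non-zero terms among $N$ consecutive factors is the $(N/N')$th power of either $N'$ or a non-zero number $1-(\epsilon\zeta^g)^{N'}$. Its modulus is therefore at least $N^{-b}$. The upper bound for the complementary $N-k$ factors now gives the lower bound in \eqref{prodbound}.

On $\mathcal{P}(N)$ we have $\ell_j\leq 3nL^2N$, so \eqref{prodbound} yields the bound for $|S(\zeta)|$. Any $N'$ consecutive factors have the form $1-\omega$ for distinct $2N$th roots of unity $\omega$. The product of the non-zero ones thus divides $2N$, and this proves the integrality. The last claim is clear from \eqref{basic}, since $Q$ is integral on the range of summation.
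\end{proof}

Next we recall Faddeev's quantum dilogarithm \cite{fad}. Let $\tau=\beta^2$ with $0<|\beta|<1$ and $|\arg\beta|<1/100$. For $z=u/\beta$ in the strip $0<\Re z<\Re(\beta+\beta^{-1})$, put
\begin{equation}\label{Phi}
\Phi(u)=\Phi(u;\tau):=\exp\biggl(-\int_{\R+i|\beta|}\frac{e^{zt}}{(e^{t/\beta}-1)(e^{\beta t}-1)}\,\frac{dt}{t}\biggr).
\end{equation}

\begin{lemma}\label{faddeev}
The function $\Phi$ is holomorphic in $(u,\tau)$ and has no zeros. If $\Delta$ is the distance from $z$ to the boundary of the strip, then
\begin{equation}\label{Phibound}
\bigl|\log|\Phi(u)|\bigr|\ll|\beta|^{-3}\Delta^{-1}+|\beta|^{-1}|\Im z|.
\end{equation}
For $0<\tau<1$ we have $\Phi(\tau)=\tau\Phi(1)$ and
\begin{alignat}{2}
\Phi(u+\tau)&=(1-e(u))\,\Phi(u)&\qquad&(0<\Re u<1),\label{fe1}\\
\Phi(u+1)&=(1-e(u/\tau))\,\Phi(u)&&(0<\Re u<\tau).\label{fe2}
\end{alignat}
\end{lemma}

\begin{proof}
On the lines $\R\pm i|\beta|$, the distances from $t/\beta$ and $\beta t$ to $2\pi i\Z$ are at least $1$ and $|\beta|^2$, respectively. If $\pm\Im z\geq0$, the integrand on $\R\pm i|\beta|$ is therefore $\ll|\beta|^{-3}e^{-\Delta|\Re t|}$. This gives \eqref{Phibound} for $\Im z\geq0$. For $\Im z<0$ we move to the lower line. The triple pole at $t=0$ contributes
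\begin{equation*}
\pi i z(z-\beta-\beta^{-1})+O(|\beta|^{-2})
\end{equation*}
to $\log\Phi$. As $0<\Re z<2/|\beta|$, the real part of this is $\ll|\beta|^{-2}+|\beta|^{-1}|\Im z|$. Since $\Delta\leq1/|\beta|$, we again obtain \eqref{Phibound}. The convergence is locally uniform and the contour can be fixed locally, so $\Phi$ is holomorphic.

For $\Im u>0$, the residue theorem gives
\begin{equation*}
\log\frac{\Phi(u+\tau)}{\Phi(u)}=-\int_{\R+i}\frac{e^{ut}}{e^t-1}\frac{dt}{t}=-\sum_{j\geq1}\frac{e(ju)}{j}.
\end{equation*}
This proves \eqref{fe1}, and \eqref{fe2} is proved in the same way. Dividing \eqref{fe1} by \eqref{fe2} and letting $u\to0$ shows that $\Phi(\tau)=\tau\Phi(1)$.
\end{proof}

We now describe a way to turn a lattice sum into an integral. Consider the exterior algebra on $\theta_1,\eta_1,\dots,\theta_d,\eta_d$ over the smooth functions of $\bk\in\C^d$, with the odd derivation
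\begin{equation*}
D=\sum_{i=1}^d\Bigl(\eta_i\frac{\partial}{\partial\bar k_i}-(s_i-1)\frac{\partial}{\partial\theta_i}\Bigr),\qquad s_i:=e(k_i).
\end{equation*}
For an element $\Omega$, let $\Omega_{\mathrm{sc}}$ be its scalar part and $\Omega_{\mathrm{top}}$ the coefficient of $\theta_1\eta_1\cdots\theta_d\eta_d$. Integrals over $\C^d$ are taken with respect to Lebesgue measure.

\begin{lemma}\label{koszul}
If $D\Omega=0$ and the coefficients of $\Omega$ are Schwartz functions, then
\begin{equation*}
\sum_{\bk\in\Z^d}\Omega_{\mathrm{sc}}(\bk)=(-2i)^d\int_{\C^d}\Omega_{\mathrm{top}}.
\end{equation*}
\end{lemma}

\begin{proof}
As tempered distributions, $\partial_{\bar k}(e(k)-1)^{-1}=\frac1{2i}\sum_{j\in\Z}\delta_j$. Thus a Schwartz function $\rho$ on $\C$ satisfies
\begin{equation}\label{onevar}
\sum_{k\in\Z}\rho(k)=-2i\int_{\C}\frac{\partial_{\bar k}\rho}{e(k)-1}.
\end{equation}
We use induction on $d$, the case $d=0$ being trivial. Write $\Omega=\Omega_0+\eta_d\Omega_1+\theta_d\Omega_2+\theta_d\eta_d\Omega_3$ with the $\Omega_j$ free of $\theta_d$ and $\eta_d$, and let $D'$ be the part of $D$ with $i<d$. The coefficients of $\eta_d$ and $\theta_d\eta_d$ in $D\Omega=0$ read
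\begin{equation*}
\partial_{\bar k_d}\Omega_0=(s_d-1)\Omega_3+D'\Omega_1,\qquad D'\Omega_3=\partial_{\bar k_d}\Omega_2.
\end{equation*}
Let $\Omega'=-2i\int_{\C}\Omega_3$, the integral being over $k_d$. The second equation gives $D'\Omega'=0$. The first, together with \eqref{onevar}, gives
\begin{equation*}
\sum_{k_d\in\Z}\Omega_0=\Omega'+D'\Bigl(-2i\int_{\C}\frac{\Omega_1}{s_d-1}\Bigr).
\end{equation*}
The scalar part of the last term is a combination of $s_1-1,\dots,s_{d-1}-1$, so it vanishes on $\Z^{d-1}$. Apply the induction hypothesis to $\Omega'$.
\end{proof}

To use Lemma \ref{koszul}, we extend each factor in \eqref{basic} to complex arguments. An \emph{interpolation} of a sequence $\psi:\Z\to\C$ is a pair $(\rho,\sigma)$ of smooth functions on $\C$ with
\begin{equation*}
\rho|_{\Z}=\psi,\qquad \partial_{\bar k}\rho=(e(k)-1)\,\sigma.
\end{equation*}
We want interpolations in which the arithmetic dependence on $x$ is separated from the analytic dependence. Fix $n$ and $L$. For an integer $K\geq1000\,nL$, put
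\begin{equation*}
\mathcal{X}_K=\Bigl\{\frac1{K+X}:X\in\Q\cap[-1,1]\Bigr\},\qquad \mathcal{D}_K=\Bigl\{\frac1{K+X}:X\in\C,\ |X|<4\Bigr\}.
\end{equation*}
Given $x=a/N\in\mathcal{X}_K$, each $k\in\C$ can be written uniquely as
\begin{equation}\label{coords}
k=\frac{Lm+\xi}{x}+\frac{iy}{\sqrt{x}},\qquad m\in\Z,\quad 0\leq\xi<L,\quad y\in\R.
\end{equation}
Consider a function of $k$ which also depends on the pair $(K,x)$. We call it \emph{separable, with $r$ terms and exponent $\kappa$}, if for $|m|\leq3(n+2)La$ it equals
\begin{equation}\label{sep}
\sum_{i=1}^r\gamma_i(m,1/x)\,G_{i,K}(\xi,y;x),
\end{equation}
where $r$ and $\kappa\in\R$ are independent of $K$ and $x$, and
\begin{enumerate}
\item[(S1)] each $\gamma_i(m,\cdot)$ is a function on $\Q$ of period $L$ which does not depend on $K$, and $|\gamma_i(m,1/x)|\leq\exp(K^{O(1)}E(x))$ for $x\in\mathcal{X}_K$;
\item[(S2)] each $G_{i,K}$ is measurable in $(\xi,y)$ and holomorphic in $x\in\mathcal{D}_K$, and there $|G_{i,K}|\leq\exp(K^{O(1)}+\kappa\sqrt{K}\,|y|)$.
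\end{enumerate}
Note that $a$, being the denominator of $1/x$, is a periodic function of $1/x$.

\begin{lemma}\label{interp}
Each of the following sequences has an interpolation in which $\rho$ and $\sigma$ are separable, with $(nL)^{O(1)}$ terms and exponent at most $(nL)^{O(1)}$:
\begin{enumerate}
\item[(i)] $k$, and the indicator function of a residue class modulo $L$;
\item[(ii)] the indicator function of $k\geq c_1N+c_0$, for integers $|c_1|\leq L$ and $|c_0|\leq1$;
\item[(iii)] $e(\lambda xk^2)$, where $2L\lambda\in\Z$ and $|\lambda|\leq L$;
\item[(iv)] $\bigl((\epsilon\zeta^g;\zeta^b)_k^*\bigr)^{\delta}$, where $\epsilon,\delta\in\{\pm1\}$, $1\leq g\leq b$ and $2b\mid L$, extended to $k<0$ by its recursion in $k$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(v)] for a positive integer $J\leq(nL)^{O(1)}$, the constant sequence $1$ has an interpolation which is separable with $O(J)$ terms and exponent $-J$.
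\end{enumerate}
In every case, if $\kappa$ is the exponent, $K$ and $x$ are fixed and $\Re k$ is bounded, then each derivative of $\rho$ and $\sigma$ is bounded by a constant multiple of $e^{\kappa\sqrt K|y|}$.
\end{lemma}

\begin{proof}
Put $s=e(k)$. Fix a smooth $h:\R\to[0,1]$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. We begin with two observations. First, for $j\in\Z$,
\begin{equation}\label{char}
e(jk/L)=e(jm/x)\cdot e\Bigl(\frac jL\Bigl(\frac\xi x+\frac{iy}{\sqrt x}\Bigr)\Bigr).
\end{equation}
For $x\in\mathcal{D}_K$, the last factor has modulus $\exp(-2\pi(j/L)\,y\Re x^{-1/2}+O(|j|))$. So $e(jk/L)$, and in particular a power of $s$, is separable with one term and exponent $O(|j|/L)$, provided that $|j|\leq(nL)^{O(1)}$. Second, suppose that $Z\in\C$ is within $1/100$ of $\Z+[\frac13,\frac23]$. For $x\in\mathcal{D}_K$, the almost vertical line $Z+i\R/\sqrt x$ stays at distance at least $1/4$ from $\Z$, and so
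\begin{equation}\label{away}
|e(Z+iy/\sqrt x)-1|\gg1.
\end{equation}

(i) Take $\sigma=0$, and either $\rho=k$ or $\rho=\frac1L\sum_{j=0}^{L-1}e(j(k-k_0)/L)$. Separability follows from \eqref{coords} and \eqref{char}.

(ii) Let $\xi'=\Re(kx)-c_1a=\xi+(Lm-c_1a)$ and take
\begin{equation*}
\rho=h(K\xi'-c_0+1),\qquad \sigma=\frac{Kx}{2}\cdot\frac{h'(K\xi'-c_0+1)}{e(\xi'/x+iy/\sqrt x)-1}.
\end{equation*}
Here $\xi'/x+iy/\sqrt x=k-c_1N$, so the denominator is $s-1$. As $Kx$ is close to $1$, the function $\rho$ has the right values on $\Z$, and \eqref{away} applies wherever $h'\neq0$. If the integer $Lm-c_1a$ is less than $-L-1$ or greater than $1$, then $(\rho,\sigma)$ is $(0,0)$ or $(1,0)$, respectively. For the $\gamma_i$ we take the indicator functions of the second of these conditions and of each intermediate value of $Lm-c_1a$.

(iii) For each $m\in\Z$, the entire function $F_m(k)=e(\lambda xk^2)s^{-2\lambda Lm}$ has the right values on $\Z$. In the coordinates \eqref{coords},
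\begin{equation*}
F_m=e\Bigl(-\frac{\lambda L^2m^2}{x}\Bigr)\cdot e\Bigl(\frac{\lambda\xi^2}{x}+\frac{2i\lambda\xi y}{\sqrt x}-\lambda y^2\Bigr).
\end{equation*}
The first factor satisfies (S1). The second satisfies (S2) with exponent $O(L^2)$, because the coefficient of $y^2$ is real even when $x$ is not. (This is the reason for the square root in \eqref{coords}.) Take
\begin{equation*}
\rho=h(\xi)F_m+(1-h(\xi))F_{m-1},\qquad \sigma=\frac x2\,h'(\xi)\,F_m\,\frac{1-s^{2\lambda L}}{s-1}.
\end{equation*}
These are smooth on $\C$. They are separable since $F_{m-1}=s^{2\lambda L}F_m$ and the last quotient is a Laurent polynomial in $s$ with at most $2L^2$ terms.

(iv) Write $\epsilon=e(\alpha)$ with $\alpha\in\{0,\frac12\}$, and put
\begin{equation*}
\tau=bx,\qquad u=u(k)=\alpha+gx+k\tau,\qquad \psi(k)=(\epsilon\zeta^g;\zeta^b)^*_k.
\end{equation*}
Then $\psi(k+1)/\psi(k)$ equals $1-e(u(k))$ if $u(k)\notin\Z$, and equals $1$ otherwise. By \eqref{fe1}, for each $l\in\Z$ there is $C_l\neq0$ such that
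\begin{equation}\label{Cl}
\psi(k)=C_l\,\Phi(u(k)-l)\quad\text{for all $k\in\Z$ with $0<u(k)-l<1+\tau$}.
\end{equation}
Define
\begin{equation*}
c_l=e\Bigl(\frac gb+\frac{\alpha-l}{bx}\Bigr),\qquad W_l=e\Bigl(\frac{u-l}{\tau}\Bigr)=c_ls.
\end{equation*}
If $c_l\neq1$, some integer $k$ has $0<u(k)-l<\tau$, and \eqref{fe2} gives $C_l=(1-c_l)C_{l-1}$. If $c_l=1$, some integer $k$ has $u(k)=l$. Then $C_{l-1}\Phi(1)=\psi(k)=\psi(k+1)=C_l\Phi(\tau)$, and so $C_l=C_{l-1}/\tau$. As $\psi(0)=1$, it follows that
\begin{equation}\label{recip}
C_l=\frac{\tau^{-\nu_l}\,\widetilde\psi_l}{\Phi(\alpha+gx)}.
\end{equation}
Here $\nu_0=0$ and $\widetilde\psi_0=1$, and the step from $l-1$ to $l$ multiplies $\widetilde\psi$ by $1-c_l$ if $c_l\neq1$ and adds $1$ to $\nu$ if $c_l=1$. Thus $c_l$, $\nu_l$ and $\widetilde\psi_l$ are functions of $1/x$ with period $2b$.

Let $p=\alpha+g/K+b\Re(kx)$ and $H_l=h((p-l)K/b)$, and take
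\begin{equation*}
\rho=\sum_{l\in\Z}(H_l-H_{l+1})F_l,\qquad F_l=\bigl(C_l\Phi(u-l)\bigr)^{\delta}.
\end{equation*}
On the support of $H_l-H_{l+1}$ we have $\tau/4\leq\Re u-l\leq1+3\tau/4$. So $\rho$ is well defined, and $\rho=\psi^\delta$ on $\Z$ by \eqref{Cl}. Also
\begin{equation*}
\partial_{\bar k}\rho=\frac{Kx}2\sum_{l\in\Z}h'\Bigl(\frac{(p-l)K}{b}\Bigr)(F_l-F_{l-1}).
\end{equation*}
On the support of the $l$th term, \eqref{fe2} gives $F_{l-1}=\bigl(C_{l-1}(1-W_l)\Phi(u-l)\bigr)^\delta$. Therefore
\begin{equation}\label{divide}
\frac{F_l-F_{l-1}}{s-1}=
\begin{cases}
c_lC_{l-1}\Phi(u-l)&\text{if $c_l\neq1$, $\delta=1$},\\
-c_l\bigl(C_l(1-W_l)\Phi(u-l)\bigr)^{-1}&\text{if $c_l\neq1$, $\delta=-1$},\\
(F_l-F_{l-1})/(W_l-1)&\text{if $c_l=1$}.
\end{cases}
\end{equation}
By \eqref{away}, $|W_l-1|\gg1$ there, and so \eqref{divide} defines a smooth function $\sigma$.

It remains to check separability. In the coordinates \eqref{coords}, only $l=bLm+j$ with $-1\leq j\leq bL$ contribute, and
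\begin{equation*}
p-l=\alpha+g/K+b\xi-j,\qquad u-l=\alpha+gx+b\xi-j+ib\sqrt x\,y
\end{equation*}
do not involve $m$. We split each term according to the value of $\nu_l$ and according to whether $c_l=1$. The indicator functions of these cases, together with $c_l$, $\widetilde\psi_l^{\pm1}$ and $\widetilde\psi_{l-1}^{\pm1}$, go into the $\gamma_i$. Everything else goes into the $G_{i,K}$.

For $m$ in the permitted range, the integers $k$ in \eqref{Cl} satisfy $|k|\leq(nL)^{O(1)}N$. Since $|\nu_l|$ counts vanishing factors, it is at most $(nL)^{O(1)}$. This bounds the number of terms. Choose $k$ in \eqref{Cl} with $\tau\leq u(k)-l\leq1$. Then \eqref{prodbound}, \eqref{Phibound} and \eqref{recip} give $|\log|\widetilde\psi_l||\leq K^{O(1)}E(x)$, which is (S1). Finally, let $x\in\mathcal{D}_K$, $\beta=\sqrt{bx}$ and $z=(u-l)/\beta$. The real part of $z$ does not depend on $y$. On the support of $H_l-H_{l+1}$ we have $\frac b{3K}\leq p-l\leq1+\frac{2b}{3K}$, and hence
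\begin{equation*}
\Delta\geq|\beta|/4,\qquad \Im z=\sqrt b\,y+O(\sqrt K).
\end{equation*}
So \eqref{Phibound} gives $|\log|\Phi(u-l)||\leq K^{O(1)}+O(\sqrt K|y|)$. Likewise $|\log|\Phi(\alpha+gx)||\leq K^{O(1)}$. With \eqref{away}, this proves (S2).

(v) Take
\begin{equation*}
\rho=h(y)s^J+(1-h(y))s^{-J},\qquad \sigma=\frac{i\sqrt x}{2}\,h'(y)\,\frac{s^J-s^{-J}}{s-1},
\end{equation*}
and use \eqref{char} and $\Re x^{-1/2}\geq\sqrt K/2$.

In all cases, $\rho$ and $\sigma$ are locally finite sums of products of a cutoff with bounded derivatives and a holomorphic function which obeys the same kind of estimate on a slightly larger region. Cauchy's inequalities then give the claim about derivatives.
\end{proof}

This leads to the quantum modularity of basic sums. Below, $\C^r$ carries the Hermitian norm $\|\cdot\|$ and the bilinear product $w\cdot v=\sum_iw_iv_i$.

\begin{proposition}\label{modular}
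Let $S$ be a basic sum of rank $n$ and level $L$. There exist an integer $r\leq(nL)^{O(n^2)}$, a function $v:\Q\to\C^r$ of period $L$ and, for each integer $K\geq1000\,nL$, a holomorphic map $w_K:\{|X|<4\}\to\C^r$ such that
\begin{equation}\label{modrel}
S(e(x))=w_K(X)\cdot v(1/x)\qquad\text{for }x=\frac1{K+X}\in\mathcal{X}_K.
\end{equation}
Moreover, $\|w_K\|\leq\exp(K^{O(1)})$ on the disc, and $\|v(1/x)\|\leq\exp(K^{O(1)}E(x))$ for $x\in\mathcal{X}_K$.
\end{proposition}

\begin{proof}
Add two summation variables, and force them to equal $N$ and $1$ by indicator functions of type (ii). There are now $d\leq n+2$ variables, the $\ell_j$ are linear forms and $Q$ is a quadratic form. Insert the indicator functions of $\pm k_i\geq-LN$, which do not change the sum. Using $2k_ik_j=(k_i+k_j)^2-k_i^2-k_j^2$, we obtain
\begin{equation*}
S(e(x))=\sum_{\bk\in\Z^d}\prod_{j=1}^{t}\psi_j(\lambda_j(\bk)),\qquad t=O(n^2),
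\end{equation*}
where each $\psi_j$ is one of the sequences (i)--(iv) in Lemma \ref{interp} and each $\lambda_j$ is a linear form with coefficients in $\Z\cap[-L,L]$. We include among the factors the constant sequence $1$, evaluated at each of $k_1,\dots,k_d$ and interpolated as in (v), with $J$ to be chosen. Let $(\rho_j,\sigma_j)$ be the interpolation of $\psi_j$.

By telescoping, we can write $e(\lambda_j(\bk))-1=\sum_iP_{ji}\,(s_i-1)$, where each $P_{ji}$ is a signed sum of at most $L$ Laurent monomials in $s_1,\dots,s_d$ with exponents in $[-L,L]$. Put
\begin{equation*}
\Omega=\prod_{j=1}^t\Bigl(\rho_j(\lambda_j(\bk))+\sigma_j(\lambda_j(\bk))\Bigl(\sum_{i=1}^dP_{ji}\theta_i\Bigr)\lambda_j(\eta_1,\dots,\eta_d)\Bigr).
\end{equation*}
Since $\lambda_j(\eta)^2=0$, applying $D$ to the two terms of the $j$th factor gives $\pm(e(\lambda_j(\bk))-1)\sigma_j\lambda_j(\eta)$, with opposite signs. Hence $D\Omega=0$. The scalar part of $\Omega$ restricts on $\Z^d$ to our summand.

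Each coefficient of $\Omega$ is a signed sum of $(nL)^{O(n)}$ products. Each product consists of a Laurent monomial with exponents at most $dL$ in absolute value and, for every $j$, one of $\rho_j(\lambda_j(\bk))$ and $\sigma_j(\lambda_j(\bk))$. In particular, the coefficients are supported where $|\Re k_i|\leq LN+1$ for all $i$. Use the coordinates \eqref{coords} for every $k_i$, so that $|m_i|\leq2a$ on this support. If $\lfloor\lambda_j(\boldsymbol\xi)/L\rfloor=l$, then $|l|\leq dL$ and $\lambda_j(\bk)$ has coordinates
\begin{equation*}
\lambda_j(\mathbf m)+l,\qquad\lambda_j(\boldsymbol\xi)-Ll,\qquad\lambda_j(\mathbf y).
\end{equation*}
The first is at most $3dLa$ in absolute value, so \eqref{sep} applies. Splitting each factor according to $l$ and multiplying out, we find that
\begin{equation}\label{topsep}
\Omega_{\mathrm{top}}=\sum_{i=1}^r\gamma_i(\mathbf m,1/x)\,G_{i,K}(\boldsymbol\xi,\mathbf y;x),
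\end{equation}
with the $\gamma_i$ as in (S1) and the $G_{i,K}$ holomorphic in $x\in\mathcal{D}_K$. The monomials and the factors of types (i)--(iv) contribute at most $\exp(K^{O(1)}+\kappa\sqrt K\sum_i|y_i|)$ to $|G_{i,K}|$, for an integer $\kappa\leq(nL)^{O(1)}$ which is independent of $J$ and $K$. Choose $J=\kappa+1$. Then $r\leq(nL)^{O(n^2)}$ and
\begin{equation}\label{decay}
|G_{i,K}|\leq\exp\bigl(K^{O(1)}-\sqrt K(|y_1|+\dots+|y_d|)\bigr).
\end{equation}
By the last sentence of Lemma \ref{interp}, the same choice makes every coefficient of $\Omega$ a Schwartz function.

Lemma \ref{koszul} and \eqref{topsep} now give \eqref{modrel}, with
\begin{equation*}
v_i(1/x)=\sum_{\mathbf m\in\Z^d\cap[-2a,2a]^d}\gamma_i(\mathbf m,1/x),\qquad
w_{K,i}(X)=\Bigl(\frac{-2i}{x^{3/2}}\Bigr)^{d}\int_{[0,L)^d\times\R^d}G_{i,K}\,d\boldsymbol\xi\,d\mathbf y.
\end{equation*}
The stated properties follow from (S1) and \eqref{decay}.
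\end{proof}

Our last lemma applies to any function satisfying a relation like \eqref{modrel}. It shows that vanishing at smaller denominators forces many small values at denominator $N$. We use the Remez inequality \cite[Theorem 5.1.1]{BE}: if a real polynomial $P$ of degree at most $m$ satisfies $|P|\leq\varepsilon$ on a subset of $[-1,1]$ of measure $2-\vartheta$, where $0\leq\vartheta\leq1$, then
\begin{equation}\label{remez}
\max_{[-1,1]}|P|\leq\varepsilon\,T_m\Bigl(\frac{2+\vartheta}{2-\vartheta}\Bigr)\leq\varepsilon\,e^{2m\sqrt\vartheta}.
\end{equation}
Here $T_m$ is the Chebyshev polynomial.

\begin{lemma}\label{small}
Let $r$, $L$, $\Lambda$ and $K_0\geq2rL+2$ be positive integers, and put $K_j=K_0+jL$. Let $w_0,\dots,w_r$ be holomorphic maps from $\{|X|<4\}$ to the closed unit ball of $\C^r$. Suppose that $\phi:\Q\to\C$ and $v:\Q\to\C^r$ satisfy $v(X+L)=v(X)$ and
\begin{equation*}
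\phi\Bigl(\frac1{K_j+X}\Bigr)=w_j(X)\cdot v(K_j+X)\qquad(0\leq j\leq r,\ X\in\Q\cap[-1,1]).
\end{equation*}
Suppose also that $\phi$ vanishes at all fractions with denominator in $(N/2,N)$. Call an integer $a$ coprime to $N$ \emph{exceptional} if $|N/a-K_j|\leq1$ for some $0\leq j\leq r$ and $|\phi(a/N)|\leq e^{-\Lambda}\|v(N/a)\|$. Then the number of exceptional $a$ is at least
\begin{equation}\label{count}
\frac{\varphi(N)}{(16rK_0)^2}-10r\Lambda\sqrt N.
\end{equation}
\end{lemma}

\begin{proof}
Assume that there are fewer. Put $\omega_0=1$ and $\omega_{j+1}=\omega_j\wedge w_j$, and let $M_j=\max_{[-1,1]}\|\omega_j\|$. Then $\|\omega_j\|\leq1$ on the disc. We show by induction that
\begin{equation}\label{induct}
M_j\geq e^{-3j\Lambda}\qquad(0\leq j\leq r+1).
\end{equation}
This is a contradiction, since $\omega_{r+1}$ is a wedge of $r+1$ vectors in $\C^r$.

Suppose that \eqref{induct} holds for some $j\leq r$. Let $a$ be coprime to $N$ and not exceptional, with $X=N/a-K_j\in[-1,1]$. For $i<j$, the fraction $1/(K_i+X)$ has denominator $N-(j-i)La$, which lies in $(N/2,N)$. Hence $w_i(X)\cdot v(N/a)=0$ for $i<j$, whereas $w_j(X)\cdot v(N/a)=\phi(a/N)$. The contraction of $\omega_{j+1}(X)$ with $v(N/a)$ is therefore $\pm\phi(a/N)\,\omega_j(X)$. Taking norms gives
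\begin{equation}\label{sample}
\|\omega_j(X)\|\leq e^{\Lambda}M_{j+1}.
\end{equation}

Compose $\omega_j$ with a linear functional of norm $1$, chosen so that the resulting function $g$ takes the value $M_j$ somewhere on $[-1,1]$. Let $m=4r\Lambda$, and let $P$ be the real polynomial obtained from the Taylor polynomial of $g$ of degree $m$ at $0$ by taking real parts of the coefficients. By Cauchy's inequalities, $|\Re g-P|\leq4^{-m}$ on $[-1,1]$. Set $\varepsilon=e^\Lambda M_{j+1}+4^{-m}$. The subset of $[-1,1]$ on which $|P|>\varepsilon$ is a union of at most $m+1$ intervals. Let $\vartheta$ be its measure.

The map $X\mapsto N/(K_j+X)$ carries these intervals to intervals of total length at least $\vartheta N/(2K_0)^2$. By \eqref{sample}, every integer coprime to $N$ in the image is exceptional. By inclusion-exclusion, an interval of length $\ell$ contains at least $\ell\varphi(N)/N-2\sqrt N$ integers coprime to $N$. So there are at least
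\begin{equation*}
\frac{\vartheta\,\varphi(N)}{(2K_0)^2}-10r\Lambda\sqrt N
\end{equation*}
exceptional integers, and our assumption forces $\vartheta<(8r)^{-2}$. Now \eqref{remez} gives
\begin{equation*}
M_j-4^{-m}\leq e^{\Lambda}\bigl(e^\Lambda M_{j+1}+4^{-m}\bigr).
\end{equation*}
As $(1+e^\Lambda)4^{-m}\leq\frac12e^{-3r\Lambda}\leq\frac12M_j$, we conclude that $M_{j+1}\geq\frac12e^{-2\Lambda}M_j\geq e^{-3\Lambda}M_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\geq3$. Suppose that $f\in\V_n(L)$ vanishes at all roots of unity with order in $(N/2,N)$, but not at all those of order $N$. We will show that $N\leq(nL)^{O(n^2)}$. Both assertions then follow by induction on the order. In this proof, $R$ stands for a quantity $(nL)^{O(n^2)}$ which may change from one occurrence to the next.

We first reduce to the case where $f$ has small integer coefficients. List the basic sums of rank $n$ and level $L$ as $S_1,\dots,S_T$. Counting the data in (a)--(d) shows that $T\leq R$. Let $\mathcal{R}\subseteq\C^T$ be the solution space of the equations
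\begin{equation}\label{system}
\sum_{i=1}^Tc_iS_i(\zeta)=0\qquad(N/2<\operatorname{ord}\zeta<N).
\end{equation}
By Lemma \ref{size}, this system is stable under $\operatorname{Gal}(\overline\Q/\Q)$, so $\mathcal{R}$ is defined over $\Q$. By Lemmas \ref{average} and \ref{size} and the bound $\varphi(m)\gg m/\log(2m)$, each non-zero row $(S_i(\zeta))_i$ has absolute logarithmic projective height at most $R\log^3N$.

Choose $t<T$ independent rows which define $\mathcal{R}$, and $t$ columns on which their minor is non-zero. For each remaining column, the vectors in $\mathcal{R}$ supported on this column and the chosen ones form a line defined over $\Q$. These lines span $\mathcal{R}$. By Cramer's rule, each line contains a non-zero vector whose entries are zero or, up to sign, $t\times t$ minors. Estimating the minors at each place shows that its projective height is at most $\log t!+tR\log^3N$. For a primitive integer vector, this height is $\log\max_i|c_i|$. Thus $\mathcal{R}$ is spanned by integer vectors with
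\begin{equation}\label{coeffs}
\log\max_i|c_i|\leq R\log^3N.
\end{equation}
One of these gives a function which is non-zero at some root of unity of order $N$. We may therefore assume that $f=\sum_ic_iS_i$, with integers $c_i$ satisfying \eqref{coeffs}.

Put $\phi(x)=f(e(x))$. The numbers $\phi(a/N)$ with $a$ coprime to $N$ are conjugate and non-zero, and they become algebraic integers when multiplied by $(2N)^A$. Taking the norm, we get $\sum_a\log|\phi(a/N)|\geq-RN\log N$. On the other hand, Lemmas \ref{average} and \ref{size} and \eqref{coeffs} give $\sum_a\log^+|\phi(a/N)|\leq RN\log^3N$. Hence
\begin{equation}\label{liouville}
\sum_{a\in(\Z/N\Z)^\times}\log^+\frac1{|\phi(a/N)|}\leq RN\log^3N.
\end{equation}

Next apply Proposition \ref{modular} to every $S_i$. Multiply the $i$th periodic vector by $c_i$, and concatenate the results. This gives a relation \eqref{modrel} for $f$ in dimension $r\leq R$. Put $K_0=1000\,nLr$ and $K_j=K_0+jL$ for $0\leq j\leq r$, so that $K_j\leq R$. After dividing the maps $w_{K_j}$ and multiplying $v$ by a common constant $e^R$, we are in the situation of Lemma \ref{small}, with
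\begin{equation}\label{vbound}
\log^+\|v(N/a)\|\leq R\bigl(E(a/N)+\log^3N\bigr)
\end{equation}
whenever $|N/a-K_j|\leq1$ for some $j$.

An exceptional $a$ satisfies $\log^+\|v(N/a)\|+\log^+|\phi(a/N)|^{-1}\geq\Lambda$. By \eqref{liouville}, \eqref{vbound} and Lemma \ref{average}, there are at most $RN\log^3N/\Lambda$ such $a$. Take $\Lambda=\lceil N^{1/4}\rceil$ and compare with \eqref{count}. We find that
\begin{equation*}
\frac{N}{\log N}\ll\varphi(N)\leq RN^{3/4}\log^3N,
\end{equation*}
and so $N\leq(nL)^{O(n^2)}$.
\end{proof}

\section{Examples}

The identities in the literature are written with ordinary $q$-Pochhammer symbols. We first check that the star in \eqref{basic} costs no generality.

\begin{lemma}\label{ordinary}
In \eqref{basic}, replace each starred symbol by $(\epsilon_jq^{g_j};q^{b_j})_{\ell_j}$. Suppose that every summand is then regular at $q=\zeta$, and evaluate it there. The resulting function lies in $\V_{3n}(L')$ for some multiple $L'\leq(nL)^{O(1)}$ of $L$.
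\end{lemma}

\begin{proof}
The factor $1-\epsilon q^{g+bj}$ vanishes at $\zeta$ exactly when $g+bj=tN/2$ for a positive integer $t$ with $(-1)^t=\epsilon$. It is then $-\frac{tN}2(q/\zeta-1)$ to first order. As $1\leq g\leq b$, such a factor occurs in the symbol of length $\ell$ if and only if $tN\equiv2g\pmod{2b}$ and $tN<2(g+b\ell)$. The congruence depends only on $N$ modulo $L$. Split the sum according to the inequalities
\begin{equation*}
t_jN<2(g_j+b_j\ell_j)\leq(t_j+1)N,\qquad0\leq t_j\leq(nL)^{O(1)}.
\end{equation*}
On each piece, either every summand is zero, or the numerator and denominator have equally many vanishing factors. In the second case, the summand is the starred one multiplied by a fixed rational number.
\end{proof}

\subsection{Strange identities}
Let $b\mid M$ be positive integers, $k_0\in\Z$ and $\nu\in\{0,1\}$. Let $\chi:\Z\to\Q$ have period $M$ and be supported on integers with $k^2\equiv k_0\pmod b$. Consider the partial theta series
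\begin{equation*}
\Theta(q)=\sum_{k\geq1}k^\nu\chi(k)\,q^{\frac{k^2-k_0}{b}}.
\end{equation*}
Recall that the Habiro ring \cite{H1} consists of the series $\mathscr{F}(q)=\sum_{m\geq0}a_m(q)(q;q)_m$ with $a_m\in\Z[q]$. A strange identity concerns whole expansions, but finitely many values are enough to prove it.

\begin{corollary}\label{strangecor}
Let $\mathscr{F}$ be an element of the Habiro ring whose values at roots of unity define a function in $\V_n(L)$, where $M\mid L$ and $|k_0|\leq L$. Suppose that $\Theta$ has radial limit $\mathscr{F}(\zeta)$ at every $\zeta$ of order at most $B(n+1,L)$. Then $\mathscr{F}(q)$ ``$=$'' $\Theta(q)$ holds to all orders at every root of unity.
\end{corollary}

\begin{proof}
If $C$ has period $P$ and mean value zero, then the Mellin transform gives, as $t\to0^+$,
\begin{equation*}
\sum_{k\geq1}C(k)e^{-kt}\sim\sum_{j\geq0}L(-j,C)\frac{(-t)^j}{j!},\qquad
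\sum_{k\geq1}k^\nu C(k)e^{-k^2t}\sim\sum_{j\geq0}L(-2j-\nu,C)\frac{(-t)^j}{j!}
\end{equation*}
(see \cite[page 98]{LZ} and \cite{z1}). In terms of Bernoulli polynomials,
\begin{equation}\label{Lvalue}
L(-j,C)=-\frac{P^j}{j+1}\sum_{k=1}^PC(k)B_{j+1}(k/P).
\end{equation}
If the mean value is not zero, both series are unbounded.

For $\zeta$ of order $N$, take $C_\zeta(k)=\chi(k)\zeta^{(k^2-k_0)/b}$ and $P=MN$. The function $\zeta\mapsto\sum_{k=1}^PC_\zeta(k)$ lies in $\V_2(L)$. It vanishes for $N\leq B(n+1,L)$, hence for all $N$ by Theorem \ref{main}. By \eqref{Lvalue}, the function $N\mathscr{F}(\zeta)-NL(-\nu,C_\zeta)$ lies in $\V_{n+1}(L)$, and it vanishes identically for the same reason. So $\Theta$ has radial limit $\mathscr{F}(\zeta)$ at every root of unity.

To pass to all orders we use $p$-adic continuation, as in \cite{H1}. Fix $\zeta$, a prime $p$ dividing neither $P$ nor the denominators of $\chi$, and an embedding $\overline\Q\subset\C_p$. Let $\mathcal{O}=\Z_p[\zeta]$. Since $C_\zeta$ has mean value zero, the rational function $U(T)=\sum_{k\geq1}C_\zeta(k)T^k$ can be written with denominator $1+T+\dots+T^{P-1}$. Thus $U\in\mathcal{O}[[T-1]]$, and there is an $\mathcal{O}$-valued measure $\mathfrak m$ on $\Z_p$ with $\int T^k\,d\mathfrak m(k)=U(T)$ (see \cite[\S12.2]{W}). For a root of unity $\omega$ of $p$-power order, the first expansion above gives
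\begin{equation*}
\int k^j\omega^k\,d\mathfrak m(k)=\Bigl(T\frac d{dT}\Bigr)^jU(\omega)=L\bigl(-j,\,k\mapsto C_\zeta(k)\omega^k\bigr).
\end{equation*}
By linearity, the two outer expressions also agree when $\omega^k$ is replaced by any algebraic-valued function of $p$-power period. Put
\begin{equation*}
G(u)=\int k^\nu u^{(k^2-k_0)/b}\,d\mathfrak m(k)\in\mathcal{O}[[u-1]].
\end{equation*}
Then the formal series $G(e^{-t})$ is the asymptotic expansion of $\Theta(\zeta e^{-t})$, and $G(\omega)=L(-\nu,C_{\zeta\omega})=\mathscr{F}(\zeta\omega)$. The Taylor series of $\mathscr{F}(\zeta u)$ also lies in $\mathcal{O}[[u-1]]$. It takes the value $\mathscr{F}(\zeta\omega)$ at $u=\omega$, because $(\zeta u;\zeta u)_m\to0$ in the $(u-1)$-adic topology. The difference of the two series thus has infinitely many zeros with $|u-1|_p<1$. It is zero by the Weierstrass preparation theorem.
\end{proof}

The hypotheses on $\mathscr{F}$ hold for $F(q)$, for Hikami's series $X_m^{(\ell)}(q)$ attached to the torus knots $T(2,2m+1)$, and for the series $\mathscr{F}_t(q)$ attached to $T(3,2^t)$; see \cite[Section 4]{GO} for the definitions. In each case, the outer $q$-Pochhammer symbol restricts one index to $[0,N)$, the $q$-binomial coefficients impose linear inequalities on the others, and Lemma \ref{ordinary} applies. So for each fixed $m$ or $t$, the strange identities of \cite{hikami} and \cite{Be} reduce to a finite check, as does any other proposed identity of this form.

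\subsection{Quantum $q$-series identities}
Lovejoy \cite{L1} uses this name for identities between $q$-hypergeometric series which hold at roots of unity but not as power series. An example from \cite{bopr} is
\begin{equation*}
\sum_{k\geq0}(q^{-1};q^{-1})_k=\sum_{k\geq0}(q;q)_k^2\,q^{k+1}.
\end{equation*}
Since $(y^{-1};q^{-1})_k=(-y)^{-k}q^{-\binom k2}(y;q)_k$, both sides lie in some $\V_n(L)$. Many such identities are asserted only for roots of unity of odd order, or of order in some other residue class. By (c), this restriction can be built into the sums, and so Theorem \ref{main} decides these identities as well.

\subsection{Kashaev and WRT invariants}
For a knot $\mathcal{K}$, let $J_r(\mathcal{K};q)$ be the colored Jones polynomial for the $r$-dimensional representation, with value $1$ on the unknot. The Kashaev invariant is $\langle\mathcal{K}\rangle_r=J_r(\mathcal{K};e(1/r))$ \cite{MM}. For a framed link $\mathcal{L}$ and $r\geq3$, put
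\begin{equation*}
Z_r(\mathcal{L})=\sum_{1\leq n_1,n_2,\ldots\leq r-1}[n_1][n_2]\cdots J_{\mathcal{L}}(n_1,n_2,\dots)\Big|_{q^{1/4}=e(1/4r)},
\end{equation*}
where $[n]$ is the quantum integer and $J_{\mathcal{L}}$ is the unnormalized colored Jones polynomial. If $Y$ is obtained by surgery on $\mathcal{L}$, we normalize its $SU(2)$ WRT invariant (see \cite{KM}) as
\begin{equation*}
\tau_r(Y)=Z_r(\mathcal{L})\,Z_r(U_+)^{-\sigma_+}Z_r(U_-)^{-\sigma_-}.
\end{equation*}
Here $U_\pm$ is the $\pm1$-framed unknot, and $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix. Distinct manifolds can have equal invariants for all $r$ \cite{Li}, so a solution of the homeomorphism problem does not tell us when this happens.

\begin{corollary}\label{topcor}
There is an effectively computable absolute constant $c'$ with the following property. Let $m\geq2$, and consider closures of braids with at most $m$ strands and at most $m$ crossings.
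\begin{enumerate}
\item If two such knots satisfy $\langle\mathcal{K}\rangle_r=\langle\mathcal{K}'\rangle_r$ for all $r\leq m^{c'm^2}$, then they do so for all $r$.
\item If $Y$ and $Y'$ are obtained by surgery on two such links with the blackboard framing, and $\tau_r(Y)=\tau_r(Y')$ for $3\leq r\leq m^{c'm^2}$, then $\tau_r(Y)=\tau_r(Y')$ for all $r\geq3$.
\end{enumerate}
In particular, equality of all Kashaev invariants of two knots and equality of all $SU(2)$ WRT invariants of two closed oriented $3$-manifolds are decidable.
\end{corollary}

\begin{proof}
We use the $R$-matrix state sum (see \cite[Section 3]{GL} or \cite{KM}). It expresses $J_{\mathcal{L}}$ as a sum over $O(m)$ non-negative integers, each less than the color of its strand, subject to $O(m)$ linear conditions. Each summand is the product of three things: a sign which is linear in these integers, a power of $q^{1/4}$ which is quadratic in them and the colors, and a quotient of $O(m)$ symbols $(q;q)_\ell$. Every length $\ell$ is an affine form whose value is less than the relevant color, and all coefficients are $O(m)$. Leaving one strand open gives the same description of $J_r(\mathcal{K};q)$.

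Take $\zeta=q^{1/4}$ and restrict to orders $N=4r$, with $r\geq3$ in case (2). Then $\langle\mathcal{K}\rangle_r$ and $Z_r(\mathcal{L})$ are the values at $e(1/4r)$ of rational combinations of basic sums of rank $O(m)$ and level $m^{O(1)}$. The same is true of $\langle\mathcal{K}\rangle_r-\langle\mathcal{K}'\rangle_r$, and of $\tau_r(Y)-\tau_r(Y')$ once we clear the non-zero denominators $Z_r(U_\pm)$. By Lemma \ref{size}, vanishing at $e(1/4r)$ implies vanishing at all roots of unity of order $4r$. Now apply Theorem \ref{main}.
\end{proof}

For integral homology spheres, the invariants $\tau_r$, Habiro's unified invariant and the Ohtsuki series determine one another \cite{H2}. Corollary \ref{topcor} therefore also decides whether two integral homology spheres have the same Ohtsuki series.

\end{document}
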